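\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{con}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\DCF}{\mathrm{DCF}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\nor}{\not\perp}

\title{Isolated regular types and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Zilber's theorem on $\aleph_0$-categorical strongly minimal sets to regular types of infinite rank in superstable theories. A regular type of Lascar rank $\omega^\alpha$ on which forking is definable is locally modular exactly when $\alpha$ is not a limit ordinal, and the NENI types with successor $\alpha$ all come from vector spaces over definable fields. This proves Tanovi\'c's conjecture on generic types of simple groups. We also construct an $\aleph_0$-stable field of rank $\omega^\omega$ whose generic type is isolated over every finite set. Hence the generic type of a superstable simple group need not be eventually non-isolated.
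\end{abstract}

\bigskip
In what follows $T$ is a complete superstable theory in a countable language, $U$ is Lascar rank, and $I(T,\aleph_0)$ counts the countable models of $T$. Classifications of countable models, such as that of \cite{SHM}, rest on dimensions of regular types, and a dimension distinguishes countable models only if it can be finite. Tanovi\'c \cite{T1} proved that a regular type is either \emph{eventually strongly non-isolated} (ESN), or is non-orthogonal to a \emph{NENI} type. The latter is a regular type $p$ all of whose powers $p^n$ are isolated, so it has infinite dimension in every model containing its domain.

The NENI types of rank 1 are well understood. They are the generic types of strongly minimal sets with locally finite geometry, and they are locally modular by the theorem of Zilber and Cherlin--Harrington--Lachlan (\cite{Zil}, \cite{CHL}). In \cite{T2} the study of NENI types of infinite rank led to simple groups and to the following two problems. The first is also Problem 1 of the recent survey \cite{PT}. As in \cite{T2}, groups and fields may carry additional structure.

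\begin{que}\label{Q1}
Does every superstable simple group have an eventually non-isolated generic type?
\end{que}

\begin{con}\label{C1}
Every superstable simple group of $U$-rank $\omega^{\beta+1}\cdot n$ has an ESN generic type.
\end{con}

We settle both problems by determining which NENI types are locally modular. For this a weaker hypothesis suffices. A stationary type $p\in S(A)$ is \emph{internally isolated} if, for every $n$, independence is a relatively $A$-definable condition on $n$-tuples of realizations of $p$. Every regular type is non-orthogonal to a type of $U$-rank $\omega^\alpha$ for a unique $\alpha$, which we call its \emph{level}. Zero does not count as a limit ordinal. Our main result is:

\begin{thm}\label{Thm1}
An internally isolated regular type is locally modular if and only if its level is not a limit ordinal. If $T$ has NDOP, then no such type has limit level.
\end{thm}

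At successor levels this leaves a single kind of example.

\begin{thm}\label{Thm2}
Let $p$ be a NENI type of level $\beta+1$. Then there are a definable algebraically closed field $K$ of $U$-rank $\omega^\beta\cdot m$, a definable $K$-vector space $V$ of infinite dimension, and a NENI type $q\nor p$ over a finite extension of the domain of $p$, such that the locus of $q$ is in definable bijection with $\mathbb P(V)$. Under this bijection forking dependence is linear dependence.
\end{thm}

The next theorem contains Conjecture \ref{C1}, and answers Question \ref{Q1} positively for all classifiable theories.

\begin{thm}\label{Thm3}
Suppose that $\alpha$ is not a limit ordinal, or that $T$ has NDOP. Then every regular type of level $\alpha$ which is not locally modular is ESN, and so is the generic type of every simple group of $U$-rank $\omega^\alpha\cdot n$.
\end{thm}

In general the answer to Question \ref{Q1} is negative, already at the first level not covered by Theorem \ref{Thm3}.

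\begin{thm}\label{Thm4}
There is an $\aleph_0$-stable field $K$ of $U$-rank $\omega^\omega$ whose generic type is NENI. The generic type of the simple group $\PGL_2(K)$ is isolated over every finite set.
\end{thm}

At level 0 we quote Zilber's theorem. Its proofs count points in finite subspaces, and at higher levels the subspaces are infinite. We use Galois groups instead. If a regular type is not locally modular, then every finite symmetric group occurs in the Galois group of the intersection of two independent curves. For internally isolated types of successor level we show that these Galois groups are solvable.

Several ingredients have earlier sources. Section \ref{S2} builds on the analysis of subspaces in \cite{T2}. The configuration of two curves through common points is taken from Hrushovski's work on unimodularity \cite{H92}. Our commutator argument is akin to the one showing that the groups which obstruct 3-uniqueness are abelian (see \cite{GKK}). Mermelstein \cite{Mer} obtained an $\aleph_0$-stable theory of Morley rank $\omega^\omega$ with a definable non-modular pregeometry from a Hrushovski construction. The field in Theorem \ref{Thm4} comes instead from differential algebra.

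\section{Preliminaries}

We use standard stability theory, as in \cite{Pil} and \cite{Wag}. We assume $T=T^{eq}$ and work in a saturated model $\bar M$ of large regular cardinality. Tuples are finite and parameter sets are small, unless indicated otherwise. Regular types are stationary. Countability of the language matters only for the results quoted from \cite{T1} and \cite{T2} on non-isolation and countable models, so elsewhere we name parameters freely. A \emph{simple group} is an infinite, non-abelian, type-definable group with no proper non-trivial relatively definable normal subgroup. It is connected and centerless, and its rank has the form $\omega^\alpha\cdot n$ \cite{BL}.

A type $p\in S(A)$ is \emph{eventually non-isolated} if it has a non-isolated nonforking extension to $AB$ for some finite $B$. A non-algebraic $p\in S(A)$ is \emph{strongly non-isolated} if, for all $n$ and all finite $B$, the types almost orthogonal to $p|AB$ are dense in $S_n(AB)$. It is ESN if some nonforking extension to a finitely enlarged domain is strongly non-isolated. ESN types are eventually non-isolated. Our definition of NENI agrees with the usual one by \cite[Lemma 1.2]{T1}.

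\begin{fact}[{\cite[Theorem 1]{T1}}]\label{Fdich}
A type $p\in S(A)$ is ESN if and only if it is orthogonal to every NENI type whose domain is a finite extension of $A$.
\end{fact}

For the next fact see \cite{Las} and \cite[Chapter 7]{Pil}; it is also recalled in \cite[Section 1]{T2}.

\begin{fact}\label{Fint}
Let $A=\acl(A)$ and $a\notin A$.
\begin{enumerate}[(i)]
\item If $\tp(a/A)\nor s$, where $s$ is stationary, then there is $e\in\dcl(aA)$ such that $\tp(e/A)$ is non-orthogonal to $s$ and internal to the family of $A$-conjugates of $s$. If $U(s)<\omega^\gamma$, then $U(e/A)<\omega^\gamma$.
\item Let $\gamma$ be the least exponent in the Cantor normal form of $U(a/A)$. There are $e\in\dcl(aA)\setminus A$ and a regular type $r$ of rank $\omega^\gamma$ such that $U(e/A)=\omega^\gamma\cdot m$ and $\tp(e/A)$ is domination-equivalent to $r^m$. Every stationary extension of $\tp(e/A)$ of rank at least $\omega^\gamma$ is non-orthogonal to $r$.
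\end{enumerate}
\end{fact}

Fix an ordinal $\alpha$ and put
\[
\Cl(B)=\{e\in\bar M\mid U(e/B)<\omega^\alpha\}.
\]
This set is algebraically closed and usually not small. If $U(a/B)<\omega^{\alpha+1}$, define $w(a/B)$ by $U(a/B)=\omega^\alpha\cdot w(a/B)+\xi$ with $\xi<\omega^\alpha$. By Lascar's inequalities $\Cl$ is a closure operator, $w(a/B)$ depends only on $a$ and $\Cl(B)$, and
\[
w(ab/B)=w(a/bB)+w(b/B).
\]
We call $a$ and $b$ \emph{$w$-independent} over $B$ if $w(a/bB)=w(a/B)$.

\begin{lem}\label{Lcl}
Suppose that $w(a/B)$ is defined.
\begin{enumerate}[(i)]
\item $U(a/\Cl(B))=\omega^\alpha\cdot w(a/B)$.
\item If $B\subseteq B'$ and $w(a/B')=w(a/B)$, then $\tp(a/\Cl(B'))$ is the unique nonforking extension of $\tp(a/\Cl(B))$.
\item If $w(a/B)=w(a/BB')=w(a/B')$, then $\Cb(a/\Cl(B))\subseteq\Cl(B')$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a small algebraically closed $A$ with $B\subseteq A\subseteq\Cl(B)$ such that $a$ is independent from $\Cl(B)$ over $A$. Write $U(a/A)=\omega^\alpha\cdot w(a/B)+\xi$. If $\xi>0$, then Fact \ref{Fint}(ii) gives $e\in\dcl(aA)\setminus A$ lying in $\Cl(B)$, contrary to the choice of $A$. This proves (i), and the other parts follow by comparing ranks.
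\end{proof}

In particular, a stationary type over $B$ of rank $\omega^\alpha\cdot n$ implies its nonforking extension to $\Cl(B)$. It follows that Morley sequences over sets $\Cl(B)$ can be found in $\bar M$, and that types of ranks $\omega^\alpha\cdot n$ and $\omega^\gamma\cdot m$ are orthogonal when $\alpha\neq\gamma$. The next lemma is the usual form of stable embeddedness. It will be applied to sets $\Cl(B)$ and $\Cl(B)\cup\Cl(B')$.

\begin{lem}\label{Laut}
Suppose that $P\subseteq\bar M$ is invariant over a small set $B\subseteq P$, and let $a$ be a tuple of small length. There is a small $P_0$ with $B\subseteq P_0\subseteq P$ such that every realization of $\tp(a/P_0)$ realizes $\tp(a/P)$. If $a\equiv_P a'$, then some automorphism fixing $P$ pointwise sends $a$ to $a'$.
\end{lem}
\begin{proof}
Let $P_0$ contain $B$ and the parameters of a definition of $\tp(a/P)$ over $P$. An automorphism over $P_0$ preserves both $P$ and this definition, which proves the first assertion. The second follows from the first by back-and-forth.
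\end{proof}

Now let $p\in S(\emptyset)$ be stationary of rank $\omega^\alpha$, with locus $X$. Then $p$ is regular, the forking closure on $X$ is $X\cap\Cl(\cdot)$, and dimension is given by $w$. By a \emph{subspace} we mean a closed subset of $X$ of finite dimension. A \emph{$p$-tuple} is a tuple from $\Cl(\bar x)$, for some finite $\bar x\subset X$.

A \emph{curve} is a stationary type $s$ of a pair of elements of $X$ with $U(s)=\omega^\alpha$. By superstability $\Cb(s)$ is algebraic over a finite subtuple $a$, which we call a \emph{base} of $s$. It is a $p$-tuple, and we put $k(s)=w(a)$.

\begin{fact}[{\cite{H87}, \cite[Chapter 7]{Pil}}]\label{Flin}
Local modularity of regular types is invariant under non-orthogonality. For $p$ as above the following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is locally modular;
\item $p|d$ is modular, where $d\models p$;
\item $k(s)\leq1$ for every curve $s$;
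\item $\Cb(z/\Cl(B))\subseteq\Cl(z)$ for every $p$-tuple $z$ and every $B$.
\end{enumerate}
\end{fact}

\section{Subspaces of internally isolated types}\label{S2}

Following \cite{T2}, call a stationary non-algebraic type $q\in S(A)$ \emph{strictly primitive} if any two distinct realizations of $q$ are independent over $A$.

\begin{lem}\label{Lprim}
If $q\in S(A)$ is strictly primitive and $a\models q$, then both parts of Fact \ref{Fint} hold over $\acl(A)$ with $e=a$.
\end{lem}
\begin{proof}
Write $e=h(a)$, where $h$ is definable over $\acl(A)$. If $h(a')=e$ for another realization $a'$ of $q$, then independence gives $e\in\acl(A)$, which is false. So $a$ and $e$ are interdefinable over $\acl(A)$.
\end{proof}

Let $p$ be regular and internally isolated. By \cite[Lemma 2.2 and Corollary 2.3]{T2}, spanning the same subspace is a relatively definable equivalence relation on $n$-tuples. So every subspace $F$ is relatively definable and has a \emph{name} $c$, which is fixed by exactly those automorphisms over the domain of $p$ that preserve $F$. The type $p_{(1)}$ of names of one-dimensional subspaces is regular and strictly primitive, and it has the same geometry as $p$. By Lemma \ref{Lprim} its rank is $\omega^\alpha$, where $\alpha$ is the level of $p$. Both $p_{(1)}$ and $p|d$, for $d\models p$, are again internally isolated, and they are NENI if $p$ is.

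For the rest of this section, $p\in S(\emptyset)$ is internally isolated and strictly primitive, with $U(p)=\omega^\alpha$ and $\alpha>0$.

\begin{lem}\label{Lsub}
Let $F$ be a non-empty subspace with name $c$.
\begin{enumerate}[(i)]
\item $F$ is the locus of a complete type $p_c\in S(c)$ of rank less than $\omega^\alpha$. If $F$ is infinite, then $p_c$ is strictly primitive.
\item For each $\delta<\omega^\alpha$ we have $U(p_c)\geq\delta$ whenever the dimension of $F$ is large enough.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Any two ordered bases of $F$ have the same type, and an automorphism sending one to the other fixes $c$. Distinct points are independent, so $\Aut(\bar M/c)$ is transitive on $F$ and on pairs of distinct points of $F$. This gives $p_c$. All its realizations fork with a basis of $F$, so it is a forking extension of $p$. If $F$ is infinite, then some pair of distinct points is a Morley sequence in a stationarization of $p_c$. Hence all such pairs are, and $p_c$ is strictly primitive.

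(ii) The type $p$ has an extension of rank $\delta$ over a finite set $B$. All its realizations fork with $B$, and $B$ has finite weight, so they lie in one subspace. Every subspace containing that one has rank at least $\delta$, and subspaces of equal dimension are conjugate.
\end{proof}

\begin{lem}\label{Lnor}
Suppose that $\alpha$ is a successor or that $T$ has NDOP. Then $p_c\nor\emptyset$ whenever $c$ names a subspace of sufficiently large dimension.
\end{lem}
\begin{proof}
Suppose first that $\alpha=\beta+1$, and take the dimension so large that $U(p_c)\geq\omega^\beta$. Let $c'$ name a subspace of the same dimension whose basis is independent from a basis of the first, and let $c''$ name their join. By Lemmas \ref{Lprim} and \ref{Lsub}, $U(p_{c''})=\omega^\beta\cdot m$, and there is a regular type $r$ non-orthogonal to every stationary extension of $p_{c''}$ of rank at least $\omega^\beta$. Both $p_c|cc''$ and $p_{c'}|c'c''$ are such extensions. As $r$ is regular, $p_c\nor p_{c'}$. Since $c$ and $c'$ are independent, $p_c\nor\emptyset$.

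Now suppose that $T$ has NDOP, and let $c$ name an infinite subspace with basis $x_1,\dots,x_n$. Take an a-model $M$ independent from this basis, and let $M_i$ be a-prime over $Mx_i$. The $M_i$ are independent over $M$, so by NDOP $p_c$ is non-orthogonal to one of them, say $M_1$. An automorphism over $M$ which permutes the basis and sends $x_1$ to $x_2$ fixes $c$. It sends $M_1$ to a model $M_1'$ independent from $M_1$ over $M$, and $p_c\nor M_1'$. By Lemma \ref{Lprim}, $p_c$ is domination-equivalent to a power of a regular type. That type is non-orthogonal to both $M_1$ and $M_1'$, hence to $M$. So $p_c\nor M$, and since $c$ is independent from $M$ we get $p_c\nor\emptyset$.
\end{proof}

\begin{prop}\label{Pchain}
Suppose that $\alpha$ is a successor or that $T$ has NDOP. Then:
\begin{itemize}
\item[$(*)$] Every subset $Y$ of a subspace has a finite subset $Y_0$ such that each automorphism fixing $\Cl(\emptyset)\cup Y_0$ pointwise fixes $Y$ pointwise.
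\end{itemize}
\end{prop}
\begin{proof}
Let $Y$ lie in an infinite subspace $F$ whose name $c$ satisfies $p_c\nor\emptyset$. By Fact \ref{Fint}(i), $p_c$ is non-orthogonal to a type $s$ over $\acl(\emptyset)$ of rank less than $\omega^\alpha$. By Lemma \ref{Lprim}, $p_c$ is $s$-internal. So there are $x\in F$, a tuple $d$ independent from $x$ over $c$, a tuple $u$ from $\Cl(\emptyset)$ and a $\emptyset$-definable function $f$ with $x=f(d,u)$. Let $d_0,\dots,d_m$ be independent realizations of $\stp(d/c)$, where $m$ is the weight of $p_c$. Each point of $F$ is independent over $c$ from some $d_j$. As $p_c$ is stationary, that point has the form $f(d_j,u')$ with $u'$ from $\Cl(\emptyset)$.

We finish with the Baldwin--Saxl argument. If $(*)$ fails for $Y$, there are $y_i\in Y$ and automorphisms $\sigma_i$ over $\Cl(\emptyset)$, for $i<\omega$, such that $\sigma_i$ fixes $y_0,\dots,y_{i-1}$ and moves $y_i$. Passing to a subsequence, assume that $y_i=f(d',u_i)$ for a single $d'$, with $u_i$ from $\Cl(\emptyset)$. An automorphism $\sigma$ over $\Cl(\emptyset)$ then fixes $y_i$ if and only if $f(\sigma(d'),u_i)=y_i$. By Ramsey's theorem we may assume that either $\sigma_j$ moves $y_i$ for all $j<i$, or $\sigma_j$ fixes $y_i$ for all $j<i$. Put $\tau_j=\sigma_j$ in the first case and $\tau_j=\sigma_0\cdots\sigma_j$ in the second. In the first case $\tau_j$ fixes $y_i$ exactly when $i<j$, and in the second exactly when $i>j$. Either way the formula $f(x,u)=y$ has the order property, a contradiction.
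\end{proof}

\section{Curves and Galois groups}

In this section $p\in S(\emptyset)$ is any stationary type of rank $\omega^\alpha$, and $X$ is its locus.

\begin{lem}\label{Lcurve}
Let $s$ be a curve with base $a$, let $k=k(s)$, and let $z_1,z_2,\dots$ be a Morley sequence in $s$ over $\Cl(a)$. For $j\leq k$ we have $w(z_1\dots z_j)=2j$ and $w(a/z_1\dots z_j)=k-j$.
\end{lem}
\begin{proof}
Since $w(az_1\dots z_j)=k+j$, the two equalities are equivalent. Suppose that they hold for some $j<k$. If $w(z_{j+1}/z_1\dots z_j)$ were $1$, Lemma \ref{Lcl}(iii) would put $a$ in $\Cl(z_1\dots z_j)$. So this value is $2$, and the equalities hold for $j+1$.
\end{proof}

\begin{dfn}
For $w$-independent $p$-tuples $a$ and $b$, let $\Gamma(a,b)$ be the group of permutations of $X\cap\Cl(ab)$ induced by automorphisms which fix $\Cl(a)\cup\Cl(b)$ pointwise.
\end{dfn}

\begin{prop}\label{Psym}
If $k(s)>n$ for some curve $s$, then there are $w$-independent $p$-tuples $a,b$ such that a subgroup of $\Gamma(a,b)$ maps onto $\Sym(n)$.
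\end{prop}
\begin{proof}
Let $a$ be a base of $s$, let $k=k(s)$, and let $\bar z=(z_1,\dots,z_n)$ be a Morley sequence in $s$ over $\Cl(a)$. By Lemma \ref{Laut} there is an automorphism $\tau$, fixing $\Cl(\bar z)$ pointwise, such that $b=\tau(a)$ is $w$-independent from $a$ over $\bar z$. By Lemma \ref{Lcurve},
\[
w(a/b\bar z)=k-n>0\qquad\text{and}\qquad w(ab\bar z)=2n+2(k-n)=2k.
\]
We have $w(z_i/a)=w(z_i/b)=1$. If $w(z_i/ab)=1$, then $a$ lies in $\Cl(b)$ by Lemma \ref{Lcl}(iii), which is impossible. So $\bar z$ lies in $\Cl(ab)$. Therefore $w(ab)=2k$, and $a,b$ are $w$-independent.

It remains to show that every permutation of $z_1,\dots,z_n$ is induced by an element of $\Gamma(a,b)$. It is induced by an automorphism $\sigma$ fixing $\Cl(a)$ pointwise, because $\bar z$ is a Morley sequence over $\Cl(a)$. The conjugate $\sigma'=\tau\sigma\tau^{-1}$ fixes $\Cl(b)$ pointwise, and it agrees with $\sigma$ on $\Cl(\bar z)$.

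Let $a'$ and $b'$ be tuples from $\Cl(a)$ and $\Cl(b)$ respectively. The automorphism $\sigma^{-1}\sigma'$ shows that $b'$ and $\sigma^{-1}(b')$ have the same type over $\Cl(\bar z)$. Both are $w$-independent from $a$ over $\bar z$, since $\sigma$ fixes $a$ and permutes $\bar z$. By Lemma \ref{Lcl}(ii) they have the same type over $\Cl(a\bar z)$. Hence
\[
a'\,b'\,\bar z\ \equiv\ a'\,\sigma^{-1}(b')\,\bar z\ \equiv\ a'\,b'\,\sigma(\bar z).
\]
Thus $\bar z$ and $\sigma(\bar z)$ have the same type over $\Cl(a)\cup\Cl(b)$, and Lemma \ref{Laut} applies.
\end{proof}

\begin{prop}\label{Psolv}
Suppose that $p$ satisfies $(*)$ and that some subspace contains infinitely many pairwise independent points. Then the commutator subgroup of every $\Gamma(a,b)$ is nilpotent.
\end{prop}
\begin{proof}
We first place infinitely many pairwise $w$-independent copies of $b$ in the closure of one finite tuple. Let $b$ lie in $\Cl(\bar x)$, where $\bar x\models p^m$. Choose $m$ subspaces, each containing infinitely many pairwise independent points, whose bases together form a Morley sequence $h$ in $p$ over $a$. Let $\bar x_i$ consist of the $i$-th of these points from each subspace. Then $\bar x_i\bar x_j\models p^{2m}$ for $i\neq j$. Choose $b_i$ with $b_i\bar x_i\equiv_{\Cl(\emptyset)}b\bar x$. The $b_i$ lie in $\Cl(h)$ and are pairwise $w$-independent. Each is $w$-independent from $a$, so $ab_i\equiv ab$ by Lemma \ref{Lcl}(ii).

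The sets $F_i=X\cap\Cl(ab_i)$ all lie in the subspace $X\cap\Cl(ah)$. Apply $(*)$ to their union. There is $l\geq1$ such that every automorphism fixing $\Cl(\emptyset)\cup F_0\cup\dots\cup F_{l-1}$ pointwise fixes $F_l$ pointwise. It suffices to prove the proposition for $\Gamma=\Gamma(a,b_l)$.

Let $L$ be the group of automorphisms fixing $a$ and fixing $\Cl(h)$ pointwise. It preserves each $F_i$, so the pointwise stabilizer $N_i$ of $F_i$ in $L$ is normal in $L$.

\smallskip\noindent
\emph{Claim.} If $i<l$ and $g_1,g_2\in\Gamma$, then $[g_1,g_2]$ is induced by an element of $N_i$.

\smallskip
By $(*)$ there is a tuple $e$ from $F_l$ such that the restriction to $F_l$ of an automorphism over $\Cl(\emptyset)$ is determined by the image of $e$. Let $d$ be a maximal subtuple of $h$ which is independent over $b_ib_l$. Then $\Cl(b_ib_ld)=\Cl(h)$, and $a,b_i,b_l,d$ are $w$-independent.

The tuples $eb_l$ and $g_1(e)b_l$ have the same type over $\Cl(a)$. They lie in $\Cl(ab_l)$, so both are $w$-independent from $b_id$ over $a$. By Lemmas \ref{Lcl}(ii) and \ref{Laut}, $g_1$ extends to an automorphism $\sigma$ which fixes $b_l$ and fixes $\Cl(ab_id)$ pointwise. In particular, $\sigma$ fixes $F_i$ pointwise and preserves $\Cl(h)$.

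Similarly, $ea$ and $g_2(e)a$ have the same type over $\Cl(b_l)$, and both are $w$-independent from $h$ over $b_l$. So $g_2$ extends to some $\tau\in L$. In particular, $\tau$ fixes $\Cl(h)$ pointwise and preserves $F_i$.

The commutator $[\sigma,\tau]$ therefore fixes $a$, and it fixes both $\Cl(h)$ and $F_i$ pointwise. It belongs to $N_i$ and induces $[g_1,g_2]$. This proves the claim.

\smallskip
Now let $g_0,\dots,g_{l-1}\in[\Gamma,\Gamma]$. By the claim, $g_i$ is induced by some $\nu_i\in N_i$. The iterated commutator $[\nu_0,\dots,\nu_{l-1}]$ lies in every $N_i$ with $i<l$, because these subgroups are normal. By the choice of $l$ it is the identity on $F_l$. Hence $[g_0,\dots,g_{l-1}]=1$.
\end{proof}

The last step is Hrushovski's theorem that pseudolinear types are linear (\cite{H86}; see \cite[Chapter 5]{Pil} for minimal types). We need it for regular types, and for completeness we include a direct proof.

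\begin{lem}\label{Lpseudo}
If the numbers $k(s)$ are bounded, then $k(s)\leq1$ for every curve $s$.
\end{lem}
\begin{proof}
Suppose that the largest value is $k\geq2$, attained by a curve $s$ with base $a$. Let $(x^1,y^1),\dots,(x^k,y^k),z$ be a Morley sequence in $s$ over $\Cl(a)$, where $z=(x,y)$. By Lemma \ref{Lcurve}, $z\models p^2$ and neither coordinate is constant along the sequence, so $x,y\notin\Cl(a)$. Put
\[
D=x^1\dots x^k,\qquad b=y^1\dots y^k,\qquad u=bz.
\]
Then $\Cl(Db)=\Cl(Da)$, and $D$ is $w$-independent from $az$. Consequently $bx$ is a basis of $u$ over $D$, and $w(u/D)=k+1$, $w(z/Db)=1$, $w(b/Dz)=k-1$. By Lemma \ref{Lcl}(iii),
\begin{equation}\label{e1}
\text{if $B\supseteq D$ and $w(z/B)=w(z/Bb)=1$, then $b\subseteq\Cl(B)$.}
\end{equation}

Take $t\models p|Du$. For each of the $k+1$ coordinates $v$ of $bx$ in turn, choose $a_v$ with $a_vtv\equiv axy$, independent over $tv$ from $Du$ and the earlier choices. Let $C$ be the tuple of all the $a_v$. Then
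\[
w(Ctu/D)=(k+2)+(k+1)(k-1)=k(k+1)+1.
\]
On the other hand, $w(C/D)\leq k(k+1)$ and $u\subseteq\Cl(CDt)$. It follows that $w(C/D)=k(k+1)$ and $w(tu/CD)=w(t/CD)=1$.

Let $(t_iu_i\mid1\leq i\leq k+1)$ be a Morley sequence in $\tp(tu/\Cl(CD))$. Write $u_i=b_iz_i$ and $E=Dt_1\dots t_{k+1}$. For every coordinate $v$ of $u$, the type $\tp(tv/\Cl(CD))$ is a curve. By the maximality of $k$ and Lemma \ref{Lcurve}, its base lies in the closure of any $k$ of the pairs $t_iv_i$. Since $v_i$ lies in the closure of this base and $t_i$, for every $i$ we have
\begin{equation}\label{e2}
z_i\subseteq\Cl(E\cup\{z_j\mid j\neq i\}),\qquad b_i\subseteq\Cl(E\cup\{b_j\mid j\neq i\}).
\end{equation}
When $v$ is a coordinate of $bx$, the tuple $a_v$ is a base of this curve. So $C\subseteq\Cl(Eu_1\dots u_k)$, and
\[
w(t_1\dots t_{k+1}u_1\dots u_k/D)=k(k+1)+(k+1).
\]
Therefore $w(u_1\dots u_k/E)=k(k+1)$, which says that $u_1,\dots,u_k,E$ are $w$-independent over $D$.

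Put $B=Ez_1u_2\dots u_{k-1}b_k$. The independence just proved gives
\[
w(z_k/B)=w(z_k/Bb_1)=1,\qquad w(b_1/B)=k-1.
\]
By \eqref{e2}, $\Cl(Bz_k)=\Cl(Bz_{k+1})$ and $\Cl(Bb_1)=\Cl(Bb_{k+1})$. Thus $w(z_{k+1}/B)=w(z_{k+1}/Bb_{k+1})=1$. As $u_{k+1}\equiv_Du$, \eqref{e1} gives $b_{k+1}\subseteq\Cl(B)$. Then $b_1\subseteq\Cl(B)$, although $k-1>0$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $p$ be regular and internally isolated, of level $\alpha$. After naming its domain and passing to $p_{(1)}$, we may assume that $p\in S(\emptyset)$ is strictly primitive and $U(p)=\omega^\alpha$.

If $\alpha=0$, then each subspace is type-definable and algebraic over a basis, hence finite. A minimal type with locally finite geometry is locally modular (\cite{Zil}, \cite{CHL}; see \cite{H92} and \cite[Chapter 2]{Pil} for this form).

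Suppose that $\alpha>0$, and that $\alpha$ is a successor or $T$ has NDOP. By Lemma \ref{Lsub}(ii) some subspace is infinite, and its points are pairwise independent. By Proposition \ref{Pchain}, $p$ satisfies $(*)$. So all the groups $\Gamma(a,b)$ are solvable by Proposition \ref{Psolv}. Since $\Sym(5)$ is not solvable, Proposition \ref{Psym} gives $k(s)\leq5$ for every curve $s$. By Lemma \ref{Lpseudo} and Fact \ref{Flin}, $p$ is locally modular.

Both assertions of the theorem will follow once we show that a locally modular $p$ with $\alpha>0$ has successor level. Replacing $p$ by $(p|d)_{(1)}$, where $d\models p$, we may assume that the geometry is modular. All lines are conjugate; let $\delta<\omega^\alpha$ be their rank. By modularity, each point of the subspace spanned by a non-empty subspace $H$ and a point $y\notin H$ lies on a line joining $y$ to a point of $H$. By induction and Lascar's inequalities, the rank of any subspace is at most a finite natural sum $\delta\oplus\dots\oplus\delta$. Lemma \ref{Lsub}(ii) shows that $\delta>0$. If $\omega^\gamma\leq\delta<\omega^{\gamma+1}$, the same lemma gives $\alpha\leq\gamma+1$. As $\gamma<\alpha$, we get $\alpha=\gamma+1$.
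\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $q=(p|d)_{(1)}$, where $d\models p$. It is NENI, so its locus $P$ and the collinearity relation on $P$ are definable. By Theorem \ref{Thm1} its geometry is modular. By the last paragraph of that proof, the lines are infinite and have rank in $[\omega^\beta,\omega^{\beta+1})$. By the Veblen--Young theorem, the geometry is that of $\mathbb P(V)$ for an infinite-dimensional vector space $V$ over a division ring $K$.

We recall why the coordinatization is first order. Fix a non-zero $e\in V$, write $[v]$ for the point $Kv$, and write $\vee$ for the line joining two points. The map $v\mapsto([v],[v+e])$ identifies $V\setminus Ke$ with the definable set of pairs $(x,y)$ such that $x,y,[e]$ are distinct and collinear. If $v,v',e$ are linearly independent, then
\begin{align*}
[v-v']&=([v]\vee[v'])\cap([v+e]\vee[v'+e]),\\
[v-v'+e]&=([v-v']\vee[e])\cap([v+e]\vee[v']).
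\end{align*}
So subtraction is definable on such pairs. Every vector is a difference of two vectors outside $Ke$, and equations between differences can be tested with auxiliary independent vectors. Thus $(V,+)$ is definable. For independent $v,v'$ and non-zero scalars $\lambda,\mu$, we have $\lambda=\mu$ if and only if $[\lambda v-\mu v']=[v-v']$. This defines $K$ and its action.

An infinite superstable division ring is an algebraically closed field of monomial rank (\cite{Ch}, \cite{CS}, \cite{BL}). Finally, $K$ is in definable bijection with a line minus a point, so $U(K)=\omega^\beta\cdot m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
A regular type of level $\alpha$ which is not ESN is non-orthogonal to a NENI type by Fact \ref{Fdich}. That type has level $\alpha$, so both are locally modular by Theorem \ref{Thm1} and Fact \ref{Flin}.

Let $G$ be a simple group of rank $\omega^\alpha\cdot n$, and suppose that its generic type is not ESN. In the same way, it is non-orthogonal to a locally modular type $p$ of rank $\omega^\alpha$. By simplicity of $G$ it is domination-equivalent to $p^n$ (\cite{H89}; see \cite[Section 3]{T2}). So, after naming an a-model, generic elements of $G$ are $p$-tuples.

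The rest is the usual argument for one-based groups. Let $g,h,x$ be independent generics and put $y=hx^g$. Suppose that $hx_i^g=h'x_i^{g'}$ for two independent generics $x_1,x_2$ over $ghg'h'$. Then $g'g^{-1}$ centralizes the generic element $x_1^{-1}x_2$, so it is central. Hence $g'=g$ and $h'=h$. This shows that $g$ and $h$ are definable over $\Cb(xy/\Cl(gh))$. By Fact \ref{Flin}(d) they lie in $\Cl(xy)$. Then $3n=w(ghx)\leq w(xy)\leq2n$, a contradiction.
\end{proof}

\begin{cor}
Suppose that $I(T,\aleph_0)<2^{\aleph_0}$. Then every regular type which is not ESN is non-orthogonal either to a strongly minimal set with locally finite geometry, or to a projective space as in Theorem \ref{Thm2}.
\end{cor}
\begin{proof}
Theorem 1 of \cite{T2} gives $U(T)<\omega^\omega$, provided that simple groups of rank below $\omega^\omega$ have ESN generic types. Theorem \ref{Thm3} verifies this proviso. So all levels are finite, and Fact \ref{Fdich} and Theorem \ref{Thm2} apply.
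\end{proof}

\section{Proof of Theorem \ref{Thm4}}

The idea is to take a field of functions, each depending on finitely many variables, and to remember functional dependence and partial derivatives while forgetting the variables. The functions of $n$ given independent functions will form a definable subfield of rank $\omega^n$. For earlier uses of differentials in the model theory of differential fields see \cite{Pie}.

We use McGrail's results \cite{McG}. The theory of fields of characteristic 0 with $n$ commuting derivations has a model completion $\DCF_{0,n}$. It eliminates quantifiers and is $\aleph_0$-stable, and the field has $U$-rank $\omega^n$. For $n=0$ it is the theory of algebraically closed fields of characteristic 0.

Let $K$ be a field of characteristic 0, and let $d:K\to\Omega$ be a derivation into a $K$-vector space. For $B\subseteq K$ put
\[
K_B=\{x\in K\mid dx\text{ is in the linear span of }dB\}.
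\]
This is a relatively algebraically closed subfield. Call $\bar y=(y_1,\dots,y_n)$ \emph{free} if $dy_1,\dots,dy_n$ are linearly independent. For free $\bar y$ and $x\in K_{\bar y}$, define $\partial x/\partial y_i$ by $dx=\sum_i(\partial x/\partial y_i)\,dy_i$.

\begin{lem}\label{Lex}
There is a structure $(K,\Omega,d)$ with free tuples of every length such that, for all $n\geq0$ and every free $n$-tuple $\bar y$, the maps $\partial/\partial y_i$ make $K_{\bar y}$ a model of $\DCF_{0,n}$.
\end{lem}
\begin{proof}
Choose a chain of fields $E_m$, where $(E_m,\partial_1,\dots,\partial_m)\models\DCF_{0,m}$, the derivations are compatible, and $\partial_{m+1}$ vanishes on $E_m$. Let $K$ be the union, let $\Omega$ have basis $\varepsilon_1,\varepsilon_2,\dots$, and put $dx=\sum_j(\partial_jx)\varepsilon_j$. This sum is finite. By existential closedness there is $t_m\in E_m$ with $dt_m=\varepsilon_m$.

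Let $\bar y$ be free and $dx=\sum_i\lambda_i\,dy_i$. The identities $\partial_j\partial_kx=\partial_k\partial_jx$ give $\sum_id\lambda_i\wedge dy_i=0$. By Cartan's lemma, $d\lambda_i=\sum_j\mu_{ij}\,dy_j$ for a symmetric matrix $(\mu_{ij})$. So the derivations $\partial/\partial y_i$ preserve $K_{\bar y}$ and commute.

Take $m$ with $\bar y\subset E_m$. Using some of $t_1,\dots,t_m$, extend $\bar y$ to a free tuple $(y_1,\dots,y_m)$ in $E_m$, and let $\delta_1,\dots,\delta_m$ be its partial derivatives. On $E_m$ we have
\[
\partial_j=\sum_i(\partial_jy_i)\,\delta_i,
\]
and the matrix $(\partial_jy_i)$ is invertible over $E_m$. In any extension of $(E_m,\delta_1,\dots,\delta_m)$ with commuting derivations, this formula defines extensions of the $\partial_j$. They commute, because $\partial_j\partial_ky_i=\partial_k\partial_jy_i$. Every system of $\delta$-equations and inequations over $E_m$ translates into a system in the $\partial_j$. Hence $(E_m,\delta_1,\dots,\delta_m)$ is existentially closed.

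The field $C_m=E_m\cap K_{\bar y}$ is the common kernel of $\delta_{n+1},\dots,\delta_m$ in $E_m$. Given an extension of $(C_m,\delta_1,\dots,\delta_n)$, let the remaining $\delta_i$ be zero on it, and amalgamate it with $E_m$ over $C_m$. A system over $C_m$ solvable in that extension is then solvable in $E_m$ together with the equations saying that $\delta_{n+1},\dots,\delta_m$ vanish on the unknowns. So it is solvable in $C_m$. Thus $C_m\models\DCF_{0,n}$, and so does the union $K_{\bar y}$ of the chain $(C_m)$.
\end{proof}

The properties in Lemma \ref{Lex} are first order in the two-sorted language, so we may take $(K,\Omega,d)$ to be a monster model. From now on we regard $K$ as a one-sorted structure. Its language consists of the field operations, predicates for freeness of $n$-tuples, and the functions $(x,\bar y)\mapsto\partial x/\partial y_i$, taken to be $0$ where they were undefined. Each $K_B$ is a substructure.

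\begin{lem}\label{Lqe}
The theory of $K$ eliminates quantifiers. Moreover, let $A$ be a small substructure.
\begin{enumerate}[(i)]
\item All elements outside $K_A$ have the same type over $A$.
\item If $\bar y\subset A$ is free and $\bar x\subset K_{\bar y}$, then $\tp(\bar x/A)$ is determined by the type of $\bar x$ over $A\cap K_{\bar y}$ in the differential field $K_{\bar y}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $(t_i\mid i\in I)$ in $A$ such that the $dt_i$ form a basis of the span of $dA$. Let $\partial_i$ now denote the corresponding derivations of $K_A$. Freeness and partial derivatives are computed by linear algebra from the coordinates $\partial_ix$. Hence a subfield of $K_A$ containing the $t_i$ is a substructure exactly when it is closed under the $\partial_i$. Likewise, a field isomorphism between substructures preserves the language exactly when it takes $(t_i)$ to such a basis and commutes with the corresponding derivations.

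Let $f:A\to A'$ be an isomorphism of small substructures. We extend it in two situations.

Suppose that $x\notin K_A$. Take any $x'\notin K_{A'}$; one exists by saturation. Then $x$ is transcendental over $A$, and $x'$ over $A'$. The fields $A(x)$ and $A'(x')$ are substructures, with bases obtained by adjoining $x$ and $x'$. By the criterion above, $x\mapsto x'$ extends $f$ to an isomorphism.

Suppose that $\bar x\subset K_{\bar y}$, where $\bar y\subset A$ is free. We may assume that $\bar y=(t_i\mid i\in J)$ for a finite $J\subseteq I$. Put $A_0=A\cap K_{\bar y}$. The differential field $K_{f(\bar y)}$ is a saturated model of $\DCF_{0,|J|}$. Take any $\bar x'$ in it realizing the image under $f$ of the differential type of $\bar x$ over $A_0$. This gives an isomorphism $g$ of differential fields, defined on $A_0\langle\bar x\rangle$, which extends $f|A_0$.

The field $K_{\bar y}$ is the common kernel in $K_A$ of the $\partial_i$ with $i\notin J$, and these derivations preserve $A$. It follows that $A$ and $K_{\bar y}$ are linearly disjoint over $A_0$. Indeed, take a shortest non-trivial $A$-linear relation among $A_0$-independent elements of $K_{\bar y}$, with one coefficient equal to $1$. Applying these $\partial_i$ shows that all its coefficients lie in $A_0$, which is impossible. The same holds for $A'$ and $K_{f(\bar y)}$. So $f\cup g$ extends to a field isomorphism of the composita. It commutes with all the $\partial_i$, as it does so on generators, and so it is an isomorphism of substructures.

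Every element of $K$ falls under one of the two cases. Hence isomorphisms of small substructures form a back-and-forth system, which gives quantifier elimination. Taking $f$ to be the identity gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
A countable substructure contains countably many free tuples, and each $\DCF_{0,n}$ is $\aleph_0$-stable. So Lemma \ref{Lqe} shows that $K$ is $\aleph_0$-stable. By part (ii), the structure induced on $K_{\bar y}$ is just that of a differential field. Therefore $K_{\bar y}$ has $U$-rank $\omega^n$ when $\bar y$ is a free $n$-tuple.

By part (i), the conditions $x\notin K_{\bar y}$, for all tuples $\bar y$, determine a complete global type. It is invariant, so it is the unique nonforking extension of its restriction $p\in S_1(\emptyset)$. Every other global 1-type concentrates on some $K_{\bar y}$. Thus the forking extensions of $p$ have ranks less than $\omega^\omega$. They include the generic types of the fields $K_{\bar y}$ with $\bar y$ free and non-empty, so their ranks are cofinal in $\omega^\omega$. Hence $U(p)=\omega^\omega$, the type $p$ is regular, and it is the generic type of $K$.

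Let $B\subset K$ be finite. The substructure it generates lies in $K_B$, so the single formula $x\notin K_B$ isolates $p|B$. By induction every $p^n|B$ is isolated, and $p$ is NENI. A finite set of imaginaries is definable over a finite subset of $K$, so by the open mapping theorem the $p^n$ are isolated over such sets as well.

Since $K$ is algebraically closed, $\PGL_2(K)$ is simple. Each of its elements is interdefinable with a tuple of at most three elements of $K$. So the class of the matrix
\[
\begin{pmatrix}x&y\\ z&1\end{pmatrix},\qquad (x,y,z)\models p^3,
\]
has the largest possible rank $\omega^\omega\cdot3$, and it realizes the generic type. This type is interdefinable with $p^3$, and is therefore isolated over every finite set.
\end{proof}

Theorem \ref{Thm4} also shows that the bound is sharp in \cite[Lemma 3.2]{T2}, which says that superstable fields of rank below $\omega^\omega$ have ESN generic types. We do not know whether all limit levels behave like $\omega$.

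\begin{que}
Is there, for every countable limit ordinal $\lambda$, a superstable field of $U$-rank $\omega^\lambda$ whose generic type is NENI?
\end{que}

\end{document}
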